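\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{algo}{Algorithm}

\newcommand{\M}{\mathcal{M}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\negl}{\mathrm{negl}}
\newcommand{\KL}[2]{\mathrm{KL}(#1\,\|\,#2)}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\cl}{cl}

\title{Almost-linear time samplers for matroid independent sets\\ with arbitrary external fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

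\begin{document}
\maketitle

\begin{abstract}
We sample weighted independent sets, and weighted bases, of a rank-$r$ matroid on $n$ elements in time $\widetilde O(n)+r^{1+o(1)}$, whatever the weights are. The matroid is accessed through a single set, which can be changed one element at a time and tested for independence. Earlier bounds exceed $n$ by a factor of either the rank or the largest weight. The result extends to the random cluster model with $q\le1$.
\end{abstract}

\section{Introduction}

Fix a rank-$r$ matroid $\M=([n],\I)$ with set of bases $\B$, and give each element $e$ a weight, or external field, $\lambda_e>0$. Writing $\lambda^S=\prod_{e\in S}\lambda_e$, we obtain two distributions:
\[
 \mu_{\M,\lambda}(S)\propto\lambda^S\quad(S\in\I),
 \qquad
 \mu_{\B,\lambda}(B)\propto\lambda^B\quad(B\in\B).
\]
Both can be sampled by down-up walks, whose rapid mixing was proved by Anari, Liu, Oveis Gharan and Vinzant~\cite{ALOV19}. The optimal mixing time is near-linear~\cite{CGM21,ALOVV21}, but the individual steps are expensive. With an independence oracle $\mathcal O_I$ of query time $t_{\mathcal O_I}\ge1$, the resulting running time is $\widetilde O(nr\,t_{\mathcal O_I})$~\cite{ALOVV21}.

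Chen, Guo, Zhang and Zou~\cite{CGZZ24} implemented the steps by rejection sampling. They sample from $\mu_{\M,\lambda}$ within total variation (TV) distance $\eps$ in expected time
\[
 O\big((1+\lambda_{\max})\,n\log(n/\eps)(\log n+t_{\mathcal O_I})\big),
 \qquad \lambda_{\max}=\max_e\lambda_e .
\]
In the setting of network reliability, they ask whether the linear dependence on the fields can be improved. When $r$ and $\lambda_{\max}$ are both of order $n$, the two bounds above are quadratic. For bases, which correspond to infinite fields, we know of no general bound on the running time below $\widetilde O(nr)$.

We remove the dependence on the fields altogether, at a subpolynomial price.

\begin{theorem}\label{thm:main}
There is an algorithm that, given an independence oracle for a rank-$r$ matroid $\M$ on $[n]$, any $\lambda\in\mathbb R^n_{>0}$ and any $\eps\in(0,1)$, outputs an independent set whose law is within TV distance $\eps$ of $\mu_{\M,\lambda}$. Its expected running time is
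\[
 \Big(n\log^{O(1)}n+r\,2^{O(\sqrt{\log r\log\log r})}\Big)\log(2/\eps)\;t_{\mathcal O_I}.
\]
The same bound holds for sampling a base from $\mu_{\B,\lambda}$.
\end{theorem}

Section~\ref{sec:algo} contains the proof. The bound is always $n^{1+o(1)}\log(2/\eps)\,t_{\mathcal O_I}$. The exponent is optimal, since finding a single hidden non-loop takes $\Omega(n)$ time. For $r\le n^{1-\Omega(1)}$ the overhead is polylogarithmic. We do not obtain a polylogarithmic overhead for all ranks, and for bounded fields the algorithm of~\cite{CGZZ24} remains faster.

\begin{remark}\label{rem:model}
Theorem~\ref{thm:main} holds under the weaker form of access considered in~\cite{CGZZ24}: a data structure maintains one set, and $t_{\mathcal O_I}$ is the amortized time to insert an element, delete an element, or test the set for independence. (See~\cite{BMNT23} for a related model.) Thus the work of writing down the queries is counted. This matters because binary search finds a random element of a fundamental circuit with $O(\log r)$ queries, but those queries can differ in $\Omega(r)$ elements. As in~\cite{CGZZ24}, arithmetic on reals and uniform random reals have unit cost.
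\end{remark}

The algorithm alternates two reductions for bases. The first divides the rank by a parameter $D$, by contracting most of the current base, and makes about $D$ recursive calls. The second divides the number of elements by about $D$ and makes only polylogarithmically many calls of that size. Together they shrink the instance by a factor of about $D$ at the price of about $D$ calls.

The second reduction is a form of domain sparsification~\cite{AD20,ADVY22,ALV22}: it keeps the elements of large marginal probability and subsamples the rest. The closest work is that of Anari, Liu and Vuong~\cite{ALV22} on strongly Rayleigh distributions. We take from it the plan of combining concentration of marginals with a logarithmic gain in entropic independence. Two obstacles remain. General matroids lack negative correlation, which we replace by a spectral bound. More seriously, the marginals in~\cite{ALV22} are estimated by running the sampler on pieces that cover the whole ground set, which here would cancel the saving. Instead, we use the sampler on one small piece to build a family of hyperplanes, such that an element of large marginal is likely to lie outside one of them. The elements lying in all of them form a flat, so most can be dismissed by span tests.

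One application concerns network reliability. Let each edge $e$ of a connected graph fail independently with probability $p_e$, and condition on the surviving edges connecting all vertices. The sampler of~\cite{CGZZ24} for this distribution takes time $\widetilde O(m/(1-p_{\max}))$ on $m$ edges.

\begin{corollary}
For all failure probabilities $p_e\in(0,1)$, this distribution can be sampled within TV distance $\eps$ in expected time $m^{1+o(1)}\log(2/\eps)$.
\end{corollary}

\begin{proof}
The failed edges follow $\mu_{\M,\lambda}$ for the cographic matroid with $\lambda_e=p_e/(1-p_e)$. As in~\cite{CGZZ24}, dynamic connectivity~\cite{WN13} gives $t_{\mathcal O_I}=O(\log^2m)$.
\end{proof}

The random cluster model with parameter $q$ is the distribution $\pi_{RC,q}(S)\propto q^{-\rk(S)}\lambda^S$ on all $S\subseteq[n]$. For $q=0$ it is proportional to $\lambda^S$ on the spanning sets. For $q\le1$, the running time in~\cite{CGZZ24} has a factor $1+\lambda_{\min}^{-1}$, which we also remove.

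\begin{theorem}\label{thm:RC}
Suppose that the data structure of Remark~\ref{rem:model} reports the rank of its set, with time $t_{\mathcal O_r}\ge1$ per operation. For all $0\le q\le1$ and $\lambda\in\mathbb R^n_{>0}$, one can sample from $\pi_{RC,q}$ within TV distance $\eps$ in expected time $n\,2^{O(\sqrt{\log n\log\log n})}\log(2/\eps)\,t_{\mathcal O_r}$.
\end{theorem}

This is shown in Section~\ref{sec:RC}.

\section{Preliminaries}

\subsection{Matroid}

We write $\cl$ for closure, $\M/S$ for contraction and $\M|T$ for restriction. The truncation to rank $R$ retains the independent sets of size at most $R$. While an independent set $S$ is kept inserted, the oracle for $\M$ serves as an oracle for $\M/S$ and its restrictions. Every subroutine below restores the set held by the oracle before returning. From now on an oracle operation counts as one unit of time.

A \emph{greedy scan} of a list keeps each element that is not in the closure of those already kept. It takes linear time. Scanning by decreasing weight gives a maximum-weight base.

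\subsection{Log-concave polynomial}

Let $\M$ have ground set $E$ and rank $k$, and let $Z(w)=\sum_{B\in\B}w^B$. A \emph{weight vector} is a $w\in\mathbb R_{\ge0}^E$ with $Z(w)>0$. Put
\[
 \mu_w(B)=\frac{w^B}{Z(w)},\qquad
 \rho_e(w)=\frac{\partial_eZ(w)}{Z(w)},\qquad
 p_e(w)=w_e\rho_e(w).
\]
Then $p_e(w)$ is the marginal of $e$ under $\mu_w$, and $\sum_ep_e(w)=k$. Note that $\rho_e(w)>0$ for every non-loop $e$, even when $w_e=0$.

The polynomials $Z$ and $\sum_{S\in\I}w^S$ are log-concave on the positive orthant~\cite{AOV18,ALOV18,BH20}. By continuity, any two weight vectors satisfy
\begin{equation}\label{eq:tangent}
 \ln Z(u)\le\ln Z(w)+\sum_e(u_e-w_e)\rho_e(w).
\end{equation}
For non-loops $e,f$ define
\[
 \Gamma_{ef}=1-\frac{Z\,\partial_e\partial_fZ}{\partial_eZ\,\partial_fZ}.
\]

\begin{lemma}\label{lem:gamma}
At every weight vector, $|\Gamma_{ef}|\le1$, $\sum_fp_f\Gamma_{ef}=1$ and $\sum_fp_f\Gamma_{ef}^2\le1$. Moreover, for every real vector $z$,
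\[
 \sum_ep_e\Big(\sum_f\Gamma_{ef}p_fz_f\Big)^2\le\sum_fp_fz_f^2.
\]
\end{lemma}

\begin{proof}
Since $\rho_e\rho_f\Gamma_{ef}=-\partial_e\partial_f\ln Z$, the matrix $\Gamma$ is positive semidefinite. Its diagonal entries are $1$, so $|\Gamma_{ef}|\le1$. Euler's identity gives $\sum_fp_f\Gamma_{ef}=k-(k-1)$.

Let $P=\operatorname{diag}(p)$. The covariance matrix of $\mu_w$ is $P-P\Gamma P\succeq0$. Hence $P^{1/2}\Gamma P^{1/2}$ has norm at most $1$, and so does $\Gamma^{1/2}P\Gamma^{1/2}$. Therefore $\Gamma P\Gamma\preceq\Gamma$. The diagonal of this inequality is the third claim, and $P\Gamma P\Gamma P\preceq P\Gamma P\preceq P$ is the last.
\end{proof}

\begin{lemma}\label{lem:greedy}
Let $B_0$ be a maximum-weight base for $w>0$, and let $v\ge0$ agree with $w$ on $B_0$. Then $w_e\rho_e(v)\le k$ for every $e\notin B_0$.
\end{lemma}

\begin{proof}
Let $B\ni e$ be a base. The circuit in $B_0+e$ contains some $f\in B_0$ outside $\cl(B-e)$, and $w_f\ge w_e$ by maximality. So $B-e+f$ is a base with $v^{B-e+f}\ge w_ev^{B-e}$. Each base arises in this way at most $k$ times.
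\end{proof}

\subsection{Entropy and the down-up walk}

Let $\psi(a,b)=a\ln(a/b)-a+b\ge0$. We use the identities
\begin{equation}\label{eq:psi}
 \psi(a,b)=(a-b)^2\int_0^1\frac{(1-x)\,dx}{(1-x)b+xa}
 =\sup_{x\in\mathbb R}\big(xa-(\ee^x-1)b\big).
\end{equation}
If a distribution $\nu$ on the bases has marginals $\hat p_e$, then
\begin{equation}\label{eq:EI}
 \sum_e\psi(\hat p_e,p_e(w))\le\KL{\nu}{\mu_w}.
\end{equation}
This is entropic independence~\cite{AJKPV22}. It follows from the variational bound $\KL{\nu}{\mu_w}\ge\sum_ex_e\hat p_e-\ln(Z(u)/Z(w))$, where $u_e=\ee^{x_e}w_e$, together with \eqref{eq:tangent} and \eqref{eq:psi}.

\begin{proposition}[\cite{CGM21}]\label{prop:block}
Let $1\le k'<k$. Consider the walk that keeps a uniformly random $(k-k')$-subset $S$ of the current base and resamples from $\mu_w$ conditioned on containing $S$. Each step multiplies the relative entropy with respect to $\mu_w$ by at most $1-k'/k$.
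\end{proposition}

This is the product of the factors $1-1/j$ proved in~\cite{CGM21} for passing from level $j$ to level $j-1$.

\section{The algorithm}\label{sec:algo}

We first treat bases. Section~\ref{sec:thin} analyses a walk that subsamples the ground set. Sections~\ref{sec:test} and~\ref{sec:heavy} find the elements that must be exempt from subsampling. These three parts assume exact samples from smaller instances, and Section~\ref{sec:rec} closes the recursion. Section~\ref{sec:indep} passes to independent sets and completes the proof of Theorem~\ref{thm:main}.

We may assume that $r\ge1$ and that $n$ exceeds a large constant. The parameters
\[
 L=\lceil\ln^2n\rceil,\qquad
 h=\Big\lceil\sqrt{\log_2n\cdot\log_2L}\Big\rceil,\qquad
 D=2^h
\]
stay fixed during the recursion. Note that $D=n^{o(1)}$ and that $D$ exceeds every fixed power of $L$. A quantity is \emph{negligible}, written $\negl$, if it is $\ee^{-\Omega(L)}$. This property survives multiplication by $n^{O(1)}$. The current instance is a matroid $\M$ of rank $k$ on a set $E$ of $m\le n$ elements, with a weight vector $w$.

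\subsection{The thinning walk}\label{sec:thin}

\begin{definition}
Let $X\subseteq E$ and $\theta\in[1/D,1/4]$. The \emph{$(X,\theta)$-pool} of a base $B$ is the random set $T$ that contains $X\cup B$ and contains each other element independently with probability $\theta$. Let $w^T$ equal $w$ on $X$, $w/\theta$ on $T\setminus X$, and $0$ elsewhere. The \emph{$(X,\theta)$-walk} moves from $B$ to a sample from $\mu_{w^T}$.
\end{definition}

If $B\sim\mu_w$, then the law of $B$ given $T$ is $\mu_{w^T}$ by Bayes' rule. So $\mu_w$ is stationary.

Fix $\delta>0$ with $\kappa:=8\delta/\theta\le L^{-5}$. Write $p(A)=\sum_{e\in A}p_e(w)$. Define the \emph{heavy} elements and their mass by
\[
 H=\{e\notin X:p_e(w)>\delta\},\qquad \beta=p(H).
\]
We must allow $\beta>0$, because the walk will itself be used to find $X$.

Let $B\sim\nu$, where $K:=\KL{\nu}{\mu_w}<\infty$. We reveal the pool gradually, by a variant of negative-fields localization~\cite{CE22} applied to $E\setminus B$. Put $\tau=\ln(1/\theta)$. Give the elements independent exponential clocks $\chi_e$ of rate $1$, and take $T=X\cup B\cup\{e:\chi_e>\tau\}$. An observer maintains weights $v(t)$ for $0\le t\le\tau$, starting from $v(0)=w$, as follows.
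\begin{itemize}
\item Initially the elements outside $X\cup H$ are \emph{active}. An active element has weight $\ee^tw_e$. The weight of an inactive element does not change.
\item An active element $e\notin B$ \emph{dies} at time $\chi_e$. The observer sees this, sets its weight to $0$ and makes it inactive.
\item An active element is \emph{frozen}, and becomes inactive, as soon as $w_e\rho_e(v(t))\ge8\delta$.
\end{itemize}
As a function of $B$, the likelihood of the history up to time $t$ is proportional to $\prod_{e\in B}v_e(t)/w_e$. So the posterior under the prior $\mu_w$ is $\mu_{v(t)}$. Denote its marginals by $p^t_f$. For active $f$ we have $p_f^t\le\kappa$.

Let $\nu_t$ be the posterior under the prior $\nu$, with marginals $\hat p^t_f$. To the observer, an active $f$ dies at rate $1-\hat p^t_f$. The chain rule gives $\E\,\KL{\nu_t}{\mu_{v(t)}}\le K$.

Let $F$ consist of $H$ and the elements frozen by time $\tau$, and let $v=v(\tau)$. Then $v$ and $w^T$ agree outside $F$. Put
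\[
 \tilde p(A)=\sum_{e\in A}w_e\rho_e(v),\qquad
 V=\int_0^\tau\sum_{f\text{ active}}(\hat p_f^t-p_f^t)^2\,dt,\qquad
 \Delta=\kappa\tau V.
\]

\begin{lemma}\label{lem:stable}
The following hold except with negligible probability.
\begin{enumerate}
\item[(a)] Every $A\subseteq H$ satisfies $p(A)/4-\Delta\le\tilde p(A)\le4p(A)+4\Delta$. Also $\tilde p(F\setminus H)\le8\Delta$.
\item[(b)] If $\nu=\mu_w$ and $H=\varnothing$, then $\ee^{-1/L}\rho_e(w)\le\rho_e(w^T)\le\ee^{1/L}\rho_e(w)$ for all $e\in E$.
\end{enumerate}
\end{lemma}

\begin{proof}
Loops play no role, and sums over $f$ range over the active non-loops. Put $a_{ef}=p^t_f\Gamma_{ef}(v(t))/(1-p^t_f)$. By Lemma~\ref{lem:gamma}, $|a_{ef}|\le2\kappa$ and $\sum_fa_{ef}^2\le4\kappa$.

The death of $f$ multiplies $Z$ by $1-p_f^t$ and $\partial_eZ$ by $1-p_f^t(1-\Gamma_{ef})$, with values taken just before the death. So it multiplies $\rho_e$ by $1+a_{ef}$. Between deaths, $\ln\rho_e$ has derivative $-\sum_f(1-p_f^t)a_{ef}$. Hence
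\[
 \rho_e(v(t))=\rho_e(w)\exp\Big(\Lambda_e(t)+\int_0^tg_e\Big),
\]
where
\[
 g_e=\sum_f(p_f^t-\hat p_f^t)a_{ef},\qquad
 \Lambda_e(t)=\sum_{\text{deaths of }f\text{ by time }t}\ln(1+a_{ef})-\int_0^t\sum_f(1-\hat p_f)a_{ef}.
\]
For $x=\pm L^2$, the process
\[
 \exp\Big(x\Lambda_e(t)-\int_0^t\sum_f(1-\hat p_f)\big((1+a_{ef})^x-1-xa_{ef}\big)\Big)
\]
is a martingale of mean $1$. The integral in it is $O(x^2\kappa\tau)=O(1)$. By Doob's inequality, $\sup_t|\Lambda_e(t)|\le1/L$ except with probability $O(\ee^{-L})$. Assume this bound for all $e$.

In case (b) we have $g_e=0$. So nothing is frozen, $v=w^T$, and the claim follows.

For (a), let $s_e(t)=\sqrt{p_e(w)}\exp(\frac12\int_0^tg_e)$ and $\Delta_e=\int_0^\tau|s_e'|$. Then $s_e(t)^2$ is within a factor $2$ of $w_e\rho_e(v(t))$. For $e\in F$ we have $v_e(t)\ge w_e$, so $s_e(t)^2\le2p_e^t$. Apply Cauchy--Schwarz and then Lemma~\ref{lem:gamma}, with $z_f=(p_f^t-\hat p_f^t)/(1-p_f^t)$ for active $f$ and $z_f=0$ otherwise. This gives
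\[
 \sum_{e\in F}\Delta_e^2
 \le\frac\tau4\int_0^\tau\sum_{e\in F}s_e^2g_e^2
 \le\frac\tau2\int_0^\tau\sum_ep_e^tg_e^2
 \le\kappa\tau V=\Delta.
\]
Since $|s_e(\tau)-s_e(0)|\le\Delta_e$, we have
\[
 p_e(w)/4-\Delta_e^2/2\le w_e\rho_e(v)\le4p_e(w)+4\Delta_e^2.
\]
Summing over $A$ gives the first claim. If $e$ is frozen at time $t$, then $s_e(t)^2\ge4\delta\ge4s_e(0)^2$. Thus $s_e(0)\le\Delta_e$, so $s_e(\tau)\le2\Delta_e$ and $w_e\rho_e(v)\le8\Delta_e^2$.
\end{proof}

For the rest of this subsection, assume that $w>0$, that $X$ contains a maximum-weight base $B_0$, and that
\[
 \delta=D^{-11}.
\]
Then $\kappa\le D^{-9}$. For $a\le1$ and $b\le\kappa$, the integral in \eqref{eq:psi} is at least $\int_0^1\frac{1-x}{\kappa+x}dx\ge\ln(1/\kappa)-1\ge8\ln D$. So \eqref{eq:EI} yields
\begin{equation}\label{eq:V}
 \E V\le K/8,\qquad \E\Delta\le D^{-8}K.
\end{equation}

\begin{lemma}\label{lem:contract}
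One step of the $(X,1/D)$-walk takes $\nu$ to a distribution $\nu'$ with
\[
 \KL{\nu'}{\mu_w}\le\tfrac34K+4D^4\beta+\negl.
\]
\end{lemma}

\begin{proof}
The observed history and $T\cap F$ determine $T$. By data processing, it suffices to bound the relative entropy between their joint laws under the priors $\nu$ and $\mu_w$. We use the chain rule.

The history is a jump process, with rates $1-\hat p_f^t$ under one prior and $1-p_f^t$ under the other. Since $\psi(a,b)\le(a-b)^2/b$, its contribution is
\[
 \E\int_0^\tau\sum_{f\text{ active}}\psi(1-\hat p_f^t,1-p_f^t)\,dt\le2\,\E V\le K/4.
\]

Now fix the history. If $e\in F$ was active for time $t_e$, put $\theta_e=\ee^{t_e-\tau}\ge\theta$. Let $Q_0$ be the product law on subsets of $F$ with these inclusion probabilities. Given $B$, the law of $T\cap F$ is $Q_0$ conditioned on containing $B\cap F$. Its relative entropy with respect to $Q_0$ is at most $\tau|B\cap F|$. Let $Q_\nu$ and $Q_\mu$ be the averages of this law over $\nu_\tau$ and $\mu_v$. We have $Q_\mu\ge\mu_v(B\cap F=\varnothing)\,Q_0$, so by convexity
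\begin{equation}\label{eq:phase2}
 \KL{Q_\nu}{Q_\mu}\le\tau\sum_{e\in F}\hat p_e^\tau-\ln\mu_v(B\cap F=\varnothing).
\end{equation}

Let $y=\sum_{e\in F}p_e(v)$. By \eqref{eq:EI}, and \eqref{eq:psi} with $x=4\tau$, the first term is at most $\frac14\KL{\nu_\tau}{\mu_v}+\frac14D^4y$. The second term equals $\int_0^1y(x)\,dx/x$, where $y(x)$ is the mean of $|B\cap F|$ after the weights on $F$ are multiplied by $x$. The function $y(x)$ is nondecreasing, because $xy'(x)$ is a variance. Also $y(x)\le xDmk$ by Lemma~\ref{lem:greedy}. Splitting the integral at $\ee^{-L}$ bounds it by $Ly+\negl$.

Always $y\le k$. Except with negligible probability, Lemma~\ref{lem:stable} gives
\[
 y\le\tilde p(H)+D\tilde p(F\setminus H)\le4\beta+9D\Delta.
\]
By \eqref{eq:V}, the expectation of \eqref{eq:phase2} is therefore at most $K/4+D^4(4\beta+9D^{-7}K)+\negl$. Adding the two contributions proves the lemma.
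\end{proof}

When $\beta>0$ the walk need not mix. The next lemma shows that it still exposes part of the heavy mass.

\begin{lemma}\label{lem:detect}
Suppose $\beta>0$. Run $L$ steps of the $(X,1/D)$-walk from $B_0$, and let $T$ be the $(X,L/D)$-pool of the resulting base $B$. With probability at least $0.8$,
\[
 p\big(\{e\in H:w_e\rho_e(w^T)\ge\delta/D\}\big)\ge\beta/L.
\]
\end{lemma}

\begin{proof}
Use the observation process with $\theta=L/D$ and with $\nu$ the law of $B$. We have $\mu_w(B_0)\ge2^{-n}$ and $\beta>D^{-11}$, so iterating Lemma~\ref{lem:contract} gives $K\le17D^4\beta$.

An element outside $X$ can belong to $B$ only if it was picked at random for one of the $L$ earlier pools. Hence it belongs to $T$ with probability at most $2\theta$. By \eqref{eq:V} and Markov's inequality, with probability at least $0.8$ the conclusion of Lemma~\ref{lem:stable}(a) holds and
\[
 \Delta\le D^{-3}\beta,\qquad p(H\cap T)\le20\theta\beta.
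\]
Assume all this. Let $A=\{e\in H:w_e\rho_e(w^T)<\delta/D\}$, and suppose for a contradiction that $p(H\setminus A)<\beta/L$. Obtain $u$ from $w^T$ by adding $Dv_e=Dw_e$ to each coordinate $e\in A$, and $\ee^{-L}v_e$ to each coordinate $e\in F\setminus A$. By \eqref{eq:tangent} and Lemma~\ref{lem:greedy},
\begin{align*}
 \ln Z(u)-\ln Z(w^T)&\le\delta|A|+\ee^{-L}Dmk\le2\beta,\\
 \ln Z(w^T)-\ln Z(v)&\le\tilde p(F\cap T)/\theta\le\big(4p(H\cap T)+12\Delta\big)/\theta\le81\beta.
\end{align*}
On the other hand, $Z(u)/Z(v)$ is the mean of $\prod_{e\in B'}u_e/v_e$ over $B'\sim\mu_v$. Jensen's inequality gives
\[
 \ln Z(u)-\ln Z(v)
 \ge\tilde p(A)\ln D-L\big(\tilde p(H\setminus A)+D\tilde p(F\setminus H)\big)
 \ge\tfrac15\beta\ln D-5\beta.
\]
For large $n$ these three inequalities are inconsistent.
\end{proof}

\subsection{A fast test for large marginals}\label{sec:test}

Let $k\ge2$, and let $v$ now be any weight vector with at most $m'$ nonzero entries, where $Dk\le m'\le m$. Given numbers $x_e>0$, we want to find the elements for which $x_e\rho_e(v)$ is large. Most elements lie outside the support of $v$, and they must not enter any recursive call.

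Put $d=\lceil\log_2k\rceil$ and $k_j=\lceil k/2^j\rceil$, so that $k_j\le2k/2^j$ for $j<d$. We build $L$ independent complete binary trees of depth $d$. A node $u$ at depth $j$ has an independent set $S_u$ of size $k-k_j$ and a weight vector $v_u$ for $\M/S_u$. Each root has $(\varnothing,v)$. The two children of $u$ are generated independently, each as follows.
\begin{enumerate}
\item Sample a base of $\M/S_u$ with weights $v_u$. Contract a uniformly random subset of it of size $k_j-k_{j+1}$, adding this subset to $S_u$ to form the child's set.
\item Sample $L^7$ bases of the contracted matroid, and let $X'$ be their union.
\item Sample one more base, draw its $(X',1/4)$-pool $T$, and give the child the weights $v_u^T$.
\end{enumerate}
Only elements of nonzero weight are handled. If the support at $u$ has size at most $m'/2^j$, then at a child its size is dominated by $(L^7+1)k_j+\mathrm{Bin}(\lfloor m'/2^j\rfloor,1/4)$. Since $m'/2^j\ge Dk_j/2$, this is at most $m'/2^{j+1}$ except with negligible probability. If this bound fails anywhere, the test returns the empty set.

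Thus, for each $j<d$, we need $L^{O(1)}2^j$ samples from instances with at most $m'/2^j$ elements and rank at most $k_j$. Built depth first, the trees take $L^{O(1)}m'$ further time.

At a leaf $\ell$ the matroid $\M/S_\ell$ has rank one. Let $Z_\ell$ be the total weight of its non-loops, and put $c_\ell=k/(L2^dZ_\ell)$. Draw $\xi_\ell$ uniformly from $[0,1/c_\ell]$, independently for all leaves. Say that $\ell$ \emph{flags} $e$ if $\xi_\ell\le x_e$ and $e\notin\cl(S_\ell)$. The test returns the set $W$ of flagged elements. This use of random thresholds to estimate a sum is in the spirit of Cohen~\cite{Coh97}.

\begin{lemma}\label{lem:flag}
Every $e\in E$ satisfies $\Pr[e\in W]\le2x_e\rho_e(v)+\negl$. If $x_e\rho_e(v)\ge D$, then $\Pr[e\in W]=1-o(1)$.
\end{lemma}

\begin{proof}
We may ignore the support bound. Follow $\rho_e$ down a tree, setting it to $0$ once $e$ is in the closure of the contracted set.

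Perform the contractions one element at a time. In rank $k'$, the element $f$ is contracted with probability $p_f/k'$, and this multiplies $\rho_e$ by $1-\Gamma_{ef}$. By Lemma~\ref{lem:gamma}, this factor has mean $1-1/k'$ and second moment at most $1-1/k'$. For $u$ at depth $j$, let $\zeta_u$ be $\rho_e(v)k/k_j$ times the product of all these factors on the path to $u$. Then $\zeta$ is a martingale along each path, and
\[
 \E\zeta_u^2\le(k/k_j)\rho_e(v)^2\le2^j\rho_e(v)^2.
\]
Two random leaves of one tree have their last common ancestor at depth $j$ with probability at most $2^{-j}$. So the average of $\zeta$ over the leaves of one tree has second moment at most $(d+1)\rho_e(v)^2$. Its average $\bar\zeta$ over all $L$ trees therefore has mean $\rho_e(v)$ and variance $o(1)\rho_e(v)^2$.

Except with negligible probability, each set $X'$ contains all elements of marginal above $L^{-6}$. By Lemma~\ref{lem:stable}(b) with $\delta=L^{-6}$ and $\theta=1/4$, each use of step~3 then changes $\rho_e$ by a factor in $[\ee^{-1/L},\ee^{1/L}]$, again except with negligible probability. At a leaf, $\rho_e$ equals $\mathbf 1[e\notin\cl(S_\ell)]/Z_\ell$. Hence
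\[
 \hat\rho_e:=\sum_\ell c_\ell\,\mathbf 1[e\notin\cl(S_\ell)]
\]
lies in $[\bar\zeta/2,2\bar\zeta]$. Given the trees, $e$ is flagged with probability between $1-\exp(-x_e\hat\rho_e)$ and $x_e\hat\rho_e$. The first claim follows by taking expectations, and the second by Chebyshev's inequality.
\end{proof}

Testing every element at every leaf would take $\Omega(mk)$ time. We avoid this with the sampling lemma of Karger, Klein and Tarjan~\cite{KKT95}, in the form given by backwards analysis~\cite{Cha98}.

\begin{lemma}\label{lem:filter}
Given the trees and the numbers $\xi_\ell$, the set $W$ can be computed in expected time $O(L^2m+D^3(k+|W|))$.
\end{lemma}

\begin{proof}
Treat each tree separately. Order the elements by decreasing $x_e$, breaking ties in a fixed way. Call an element \emph{safe at $u$} if no leaf below $u$ flags it.

Suppose that $e\in\cl(S_u\cup A)$, where all elements of $A$ are safe at $u$ and precede $e$. Then $e$ is safe at $u$. Indeed, for a leaf $\ell$ below $u$ with $\xi_\ell\le x_e$, the flat $\cl(S_\ell)$ contains $S_u\cup A$, and hence $e$. In this case we say that $A$ \emph{certifies} $e$.

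We define a procedure $\mathrm{Filter}(u,Q)$ that returns the elements of $Q$ safe at $u$, and we call it on the root with $Q=E$. At a leaf it tests each element directly. Otherwise, let the \emph{successors} of $u$ be its descendants $h$ levels down, or its leaves if these are closer. There are at most $D$ of them. Shuffle $Q$ uniformly and split it into at most $L$ batches of sizes $1,1,2,4,\dots$, the last possibly shorter. For each batch in turn:
\begin{enumerate}
\item Accept the elements certified by elements accepted from earlier batches. One greedy scan of the accepted elements in $\M/S_u$, testing each element of the batch at its place in the order, does this in $O(|Q|)$ time.
\item Pass the rest of the batch through $\mathrm{Filter}$ at each successor in turn, dropping rejected elements at once. Accept the survivors.
\end{enumerate}
Correctness follows by induction.

Consider a position in a batch that is preceded by $s\ge1$ elements of earlier batches. Its element is safe but uncertified only if it is kept by a greedy scan, in $\M/S_u$, of the safe elements among these $s+1$. By symmetry this has probability at most $\rk(\M/S_u)/(s+1)$. The batch has at most $s$ elements, and the first batch has one. So in expectation a call passes on at most $L\rk(\M/S_u)$ safe elements.

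At recursion level $i<d/h$ there are at most $(DL)^i$ calls, and their nodes have rank at most $2k/D^i$. An element is unsafe in at most one call per level, because it is then dropped for good, and such an element lies in $W$. Thus the inputs at level $i+1$ have expected total size at most
\[
 D\big(|W|+2L^{i+1}k\big).
\]
Moving the oracle between these nodes and their successors costs $O(DL^{i+1}k)$ in total. The remaining work of a call is $O(L|Q|)$. By the choice of $h$, $L^{\lceil d/h\rceil}\le2LD$. Summing over the levels and the $L$ trees gives $O(L^2m)+L^{O(1)}D^2(k+|W|)$.
\end{proof}

\subsection{Finding the heavy elements}\label{sec:heavy}

Suppose that $w>0$, $k\ge2$ and $m>D^{16}k$. Put $m'=mL^2/D$ and $\delta=D^{-11}$.

\begin{algo}\label{alg:heavy}
Start with $X=B_0$, a maximum-weight base. Repeat the following round $L^3$ times, and return $X$.
\begin{enumerate}
\item Generate $B$ and $T$ as in Lemma~\ref{lem:detect}.
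\item Run the test of Section~\ref{sec:test} with $v=w^T$ and $x_e=D^{13}w_e$, and add its output $W$ to $X$.
\end{enumerate}
Abandon the round, leaving $X$ unchanged, if a pool in step~1 has more than $m'$ elements, if the computation in Lemma~\ref{lem:filter} exceeds time $L^3m+D^{17}k$, or if $|W|>D^{14}k$.
\end{algo}

At all times $|X|\le D^{15}k\le m/D$. By a Chernoff bound, an $(X,\theta)$-pool with $\theta\le L/D$ has more than $m'$ elements only with negligible probability.

\begin{lemma}\label{lem:heavy}
Except with negligible probability, the output of Algorithm~\ref{alg:heavy} contains every $e$ with $p_e(w)>\delta$.
\end{lemma}

\begin{proof}
Fix $X$ at the start of a round, and let $\theta=L/D$. We first bound $\E|W|$, by an argument used for leverage scores in~\cite{CLMMPS15}. We claim that
\begin{equation}\label{eq:loo}
 \E\min\{\theta,w_e\rho_e(w^T)\}\le2\,\E p_e(w^T)\qquad\text{for all }e.
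\end{equation}
Condition on $B$ and on $T-e$. If $e\in X\cup B$, the claim holds because $w^T_e\ge w_e$. Otherwise let $z$ be the value of $w_e\rho_e(w^T)/\theta$ when $e\notin T$. With probability $\theta$ we have $e\in T$, in which case $\rho_e$ is divided by $1+z$ and $p_e(w^T)=z/(1+z)\ge\min\{1,z\}/2$. The left side of \eqref{eq:loo} is at most $\theta\min\{1,z\}$, so the claim follows.

Lemma~\ref{lem:flag} gives $\Pr[e\in W\mid T]\le2D^{13}\min\{\theta,w_e\rho_e(w^T)\}+\negl$. Hence $\E|W|\le4D^{13}k+1$. By Lemma~\ref{lem:filter} and Markov's inequality, a round is abandoned with probability $o(1)$.

Each element with $w_e\rho_e(w^T)\ge\delta/D$ is flagged with probability $1-o(1)$. Combine this with Lemma~\ref{lem:detect}, applying Markov's inequality to the mass that is missed. While $\beta>0$, each round then multiplies $\beta$ by at most $1-1/(2L)$ with conditional probability at least $1/2$. The mass $\beta$ never increases, and except with negligible probability it reaches $0$ or $L^2$ rounds succeed. In the latter case $\beta\le k\ee^{-L/2}<\delta$, which also means $H=\varnothing$.
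\end{proof}

\subsection{The recursive sampler for bases}\label{sec:rec}

\begin{algo}[$\mathrm{Mix}(\M,w,B)$, for $w>0$ and a base $B$]\label{alg:mix}
\leavevmode
\begin{enumerate}
\item If $k\le1$, return an exact sample from $\mu_w$.
\item If $m\le D^{16}k$, put $k'=\lceil k/D\rceil$ and repeat $L\lceil k/k'\rceil$ times: choose a uniformly random $(k-k')$-subset $S\subseteq B$, and replace $B$ by $S\cup\mathrm{Mix}(\M/S,w,B\setminus S)$. Return $B$.
\item Otherwise compute $X$ by Algorithm~\ref{alg:heavy}. Obtain each sample it needs by calling $\mathrm{Mix}$ on that instance, restricted to its support, from a maximum-weight base. Then repeat $L$ times: draw the $(X,1/D)$-pool $T$ of $B$, and if $|T|\le m'$ replace $B$ by $\mathrm{Mix}(\M|T,w^T,B)$. Return $B$.
\end{enumerate}
\end{algo}

\begin{definition}
Let $\mu$ be a distribution on subsets of an $n$-element set. A Markov kernel $Q$ on its support is \emph{good} if $\mu Q=\mu$ and the TV distance from $Q(S,\cdot)$ to $\mu$ is negligible whenever $\mu(S)\ge\exp(-n^2)$.
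\end{definition}

\begin{fact}\label{fact:warm}
Run a chain with stationary law $\mu$ from $S$ for a fixed number of steps. It ends at $S'$ with probability at most $\mu(S')/\mu(S)$. So the final state satisfies $\mu(S')\ge4^{-n}\mu(S)$, except with probability $2^{-n}$.
\end{fact}

\begin{proposition}\label{prop:mix}
On a matroid with $n$ elements and rank $k$, $\mathrm{Mix}$ is a good kernel for $\mu_w$ and runs in worst-case time $L^{O(1)}n+D^{O(1)}k$.
\end{proposition}

\begin{proof}
\emph{Time.} For an absolute constant $c_0$, case~3 takes time $L^{c_0}(m+D^{17}k)$ outside its recursive calls. For each $j<d$, it makes at most $L^{c_0}2^j$ calls with at most $m'/2^j$ elements and rank at most $k_j$. Let $c=2c_0+6$, and define $\alpha=o(1)$ by $D^\alpha=L^c$. We show by induction that the time is at most
\[
 C(m,k)=L^cm+D^{20}k(mk)^\alpha.
\]
Case~1 takes time $O(m)$. Case~2 with $k\le D$ takes time $O(Lkm)=O(LD^{17}k)$. In case~2 with $k>D$ we have $k'\le2k/D$, and there are at most $2Lk/k'\le2LD$ calls. The time is at most
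\[
 O(L^{c+1}D^{17}k)+2L(2/D)^\alpha D^{20}k(mk)^\alpha\le C(m,k).
\]
In case~3 we have $(m'/m)^\alpha\le D^{-\alpha/2}=L^{-c/2}$, and the time is at most
\[
 L^{c_0}(m+D^{17}k)+dL^{c_0}\big(L^cm'+2D^{20}k(m'k)^\alpha\big)\le C(m,k).
\]
Finally, $(mk)^\alpha\le n^{2\alpha}\le D^{2c}$ by the choice of $h$.

\emph{Stationarity.} Each update draws $S$ or $T$ and then applies a kernel that, by induction, preserves the conditional law of $B$ given that set. The set $X$ does not depend on $B$, and whether an update is skipped depends only on $T$. So $\mu_w$ is exactly stationary, even when Algorithm~\ref{alg:heavy} fails.

\emph{Accuracy.} The product $mk$ at least halves with each call, so the recursion has depth $O(\log n)$. At depth $i$, call a starting base \emph{warm} if its probability is at least $\exp(-(i+1)n^2)$. Suppose that a call starts warm and its recursive calls return exact samples. Its initial relative entropy is $n^{O(1)}$, so by Pinsker's inequality its TV error is negligible. This uses Proposition~\ref{prop:block} in case~2, and Lemmas~\ref{lem:heavy} and~\ref{lem:contract} in case~3.

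Its recursive calls also start warm, except with negligible probability. This is clear for maximum-weight bases. For the others, use Fact~\ref{fact:warm}, and note that conditioning on $S\subseteq B$ only increases the probability of $B$, while $\mu_{w^T}(B)\ge D^{-k}\mu_w(B)$.

Now replace the recursive calls by exact samples one at a time, in order. The error of a warm call is at most a fixed negligible $\eta$ plus the sum of the errors of warm recursive calls. This is the recurrence for the time, with $\eta$ in place of the non-recursive cost. So the error is at most $\eta\,C(n,k)$, which is negligible.
\end{proof}

\subsection{From bases to independent sets}\label{sec:indep}

The polarization used in~\cite{CGZZ24} introduces binomial factors that are not external fields, so Proposition~\ref{prop:mix} does not apply to it. We instead condition on a noisy version of $|S|$. This is a one-dimensional discrete analogue of the proximal sampler~\cite{LST21}.

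\begin{lemma}\label{lem:gibbs}
Let $\mu$ be a distribution on a finite set, let $1\le s\le n$, and let $J$ be a function with values in $\{0,\dots,s\}$ and mean $\bar J$. Suppose that
\[
 \mu(|J-\bar J|\ge x)\le2\exp(-x^2/(4s))\qquad\text{for all }x\ge0.
\]
Put $N=sL^2$. Let $I\sim\mathrm{Bin}(2N,1/2)$, and let $G$ be any independent integer random variable. Consider the chain that from $S$ draws $R=J(S)+I-G$ and moves to a sample from the posterior of $S$ given $R$, under the prior $\mu$. From any state in the support, its TV distance to $\mu$ after $L^2$ steps is negligible.
\end{lemma}

\begin{proof}
Let $b$ be the mass function of $I$. For $|i-N|\le N/2$ we have $|\ln(b(i+1)/b(i))|=O((|i-N|+1)/N)$.

Suppose that $|J(S)-\bar J|\le x$, where $\sqrt{sL}\le x\le s$. Except with probability $2\ee^{-L}$, we have $|I-N|\le\sqrt{NL}$. In that case every $j$ with $|j-\bar J|\le x$ satisfies
\[
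 \ln\frac{b(I)}{b(I+J(S)-j)}=O\Big(\frac{x(\sqrt{NL}+x)}N\Big)=O\Big(\frac{x^2}{sL}\Big).
\]
Such values of $j$ carry at least half of the mass of $\mu$. So, apart from negligible mass, the law of $J(S)+I$ is at most $2\exp(O(x^2/(sL)))$ times its law under $S\sim\mu$. Subtracting $G$ and resampling preserve this domination. The next state $S'$ therefore satisfies
\[
 \Pr\big[|J(S')-\bar J|>x/2\big]\le4\exp\Big(O\Big(\frac{x^2}{sL}\Big)-\frac{x^2}{16s}\Big)+\negl=\negl.
\]
After $O(\log n)$ steps, $|J-\bar J|\le\sqrt{sL}$ except with negligible probability. Shifting $I$ by one changes its law by $O(N^{-1/2})$ in TV distance. So one further step brings the chain within $O(\sqrt{sL/N})=o(1)$ of $\mu$. The mixing time is thus at most $L$, and $L^2$ steps give distance at most $2^{-L}$.
\end{proof}

\begin{proposition}\label{prop:indep}
There is a good kernel for $\mu_{\M,\lambda}$ that runs in worst-case time $L^{O(1)}n+D^{O(1)}r$.
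\end{proposition}

\begin{proof}
Take $\mu=\mu_{\M,\lambda}$, $J(S)=|S|$, $s=r$ and $G=0$. Log-concavity of $\sum_{S\in\I}w^S$ gives $\E\,\ee^{tJ}\le\exp((\ee^t-1)\bar J)$. Hence $\E\,\ee^{t(J-\bar J)}\le\exp(t^2r)$ for $|t|\le1$. Choosing $t=\pm x/(2r)$ gives the tail bound of Lemma~\ref{lem:gibbs} for $x\le r$, and for larger $x$ it is trivial.

Let $\M^+$ be $\M$ together with a set $Y$ of $2N$ new coloops of weight $1$. Realize $I$ as the size of a uniformly random $Y'\subseteq Y$. Given $R$, the posterior of $S\cup Y'$ is the weighted distribution on the bases of the truncation of $\M^+$ to rank $R$. This matroid has $n+2N$ elements and rank $O(rL^2)$. Its oracle consists of $\mathcal O_I$ and a counter.

Run $L^2$ steps of the chain, with the resampling replaced by $\mathrm{Mix}$ started at $S\cup Y'$. This preserves $\mu$ exactly. The starting base has posterior probability at least $4^{-N}\mu(S)$. If the initial state has probability at least $\exp(-n^2)$, then by Fact~\ref{fact:warm} this is at least $\exp(-(n+2N)^2)$, except with negligible probability. So each use of $\mathrm{Mix}$ adds only negligible error.
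\end{proof}

Exact stationarity now gives a linear dependence on $\log(1/\eps)$. Very unlikely states are handled by rare enumeration, a device familiar from~\cite{JVV86}.

\begin{lemma}\label{lem:amplify}
Let $\mu$ be a distribution on subsets of $[n]$ whose unnormalized weights can be computed in time $O(n)$. Given a most likely state $S_0$ and a good kernel $Q$ of cost $C\ge n$, one can sample from $\mu$ within TV distance $\eps$ in expected time $O(C\log(2/\eps))$.
\end{lemma}

\begin{proof}
Let $\Omega=\{S:\mu(S)\ge16^{-n}\mu(S_0)\}$. Then $\mu(\Omega^c)\le8^{-n}$, and each state in $\Omega$ has probability at least $32^{-n}$. With probability $8^{-n}$, enumerate all subsets, and then with probability $8^n\mu(\Omega^c)$ output an exact sample from $\mu(\cdot\mid\Omega^c)$. This takes expected time $O(1)$. If nothing was output, it remains to sample from $\mu(\cdot\mid\Omega)$.

Run $Q$ from $S_0$ until it has returned to $\Omega$ a total of $\lceil\log_2(2/\eps)\rceil$ times. The chain watched on $\Omega$ has stationary law $\mu(\cdot\mid\Omega)$. Its rows dominate those of $Q$ on $\Omega$, so each is within TV distance $1/4$ of that law. Hence every return halves the distance.

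At each return, the law of the state is at most $\mu/\mu(S_0)\le2^n\mu$. If $\sigma$ denotes the return time, Kac's formula gives $\sum_{S\in\Omega}\mu(S)\E_S[\sigma-1]\le\mu(\Omega^c)$. So each return takes at most $1+2^n8^{-n}\le2$ steps in expectation.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The greedy algorithm finds a most likely independent set or base. Apply Lemma~\ref{lem:amplify} to the kernel of Proposition~\ref{prop:indep} or Proposition~\ref{prop:mix}. The expected cost is $(L^{O(1)}n+D^{O(1)}r)\log(2/\eps)$. If $r\le\sqrt n$, the second term is $O(n)$. Otherwise $D=2^{O(\sqrt{\log r\log\log r})}$.
\end{proof}

\section{Random cluster models with $q\le1$}\label{sec:RC}

We condition on a noisy version of the rank in place of the size.

\begin{proof}[Proof of Theorem~\ref{thm:RC}]
A set is spanning exactly when its complement is independent in the dual matroid. By maintaining complements, the rank oracle gives an independence oracle for the dual. So the case $q=0$ is Theorem~\ref{thm:main} with fields $1/\lambda_e$. For $q=1$ the distribution is a product. Assume $0<q<1$.

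The polarization of $\pi_{RC,q}$ is an $n$-homogeneous strongly log-concave distribution whose projection to $[n]$ is $\pi_{RC,q}$; see~\cite{BH20} and \cite[Section~4]{CGZZ24}. Under such a distribution, a function that changes by at most one in each exchange deviates from its mean by at least $x$ with probability at most $2\exp(-x^2/(2n))$~\cite[Corollary~2]{CGM21}. So Lemma~\ref{lem:gibbs} applies with $J=\rk$ and $s=n$. We take $\Pr[G=g]=(1-q)q^g$ for $g\ge0$.

With $\M^+$ and $Y'$ as in Proposition~\ref{prop:indep}, the joint law of $(S,Y',R)$ is proportional to
\[
 \lambda^Sq^{|Y'|}q^{-R}\,\mathbf 1\big[\rk(S)+|Y'|\ge R\big].
\]
Given $R$, the set $S\cup Y'$ is therefore a weighted spanning set of the truncation of $\M^+$ to rank $\max\{R,0\}$. This rank can be generated with $O(N)$ coin tosses. We update $S\cup Y'$ by applying the kernel of Proposition~\ref{prop:indep} to its complement in the dual matroid.

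Every value of $R$ has probability at most $1-q$. Hence the posterior probability of the current set is at least $4^{-N}q^G\pi_{RC,q}(S)$. Also $q^G\ge2^{-n}$, except with probability $2^{-n}$. As in Proposition~\ref{prop:indep}, $L^2$ such updates form a good kernel, and its cost is $D^{O(1)}n$.

To apply Lemma~\ref{lem:amplify} we need a most likely state. The weight of $S$ is the maximum of $q^{-|A|}\lambda^S$ over independent $A\subseteq S$. For fixed $A$, the best choice is $S=A\cup\{e:\lambda_e\ge1\}$. It remains to maximize $\prod_{e\in A}(\min\{\lambda_e,1\}/q)$ over independent sets $A$, which the greedy algorithm does.
\end{proof}

\end{document}
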